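\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sig}{\sigma}
\newcommand{\ee}{\mathfrak e}
\newcommand{\vv}{\mathfrak v}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\LM}{lm}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ev}{ev}

\newtheorem{rk}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[The non-commutative $F_5$ criterion]{A short proof of the
  non-commutative $F_5$ criterion, with an application to Loewy layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of King's $F_5$ criterion for right modules over path
algebra quotients. It obtains an echelon basis of the module directly from the
criterion. Over a basic algebra, the same basis exhibits the Loewy layers.
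\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper contains a short proof of the main result of S.~King's
article~\cite[Theorem~2]{King}. That result concerns a finitely generated
submodule $M$ of a free right module over a path algebra quotient. It
characterises the \emph{signed standard bases} of $M$ by a condition on
critical pairs, and thereby justifies a non-commutative $F_5$ algorithm. We
prove both implications in the original generality. Thus the algebra may be of
infinite dimension, and the signatures need not be well-ordered.

Signatures were introduced by J.-C.~Faug\`ere~\cite{Faugere}. For polynomial
rings, A.~Arri and J.~Perry~\cite{ArriPerry} proved the criterion on which
King's is modelled. They take a counterexample of minimal signature, choose a
multiple of that signature with minimal leading monomial, and lower it by
means of an S-polynomial. Related characterisations are found
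in~\cite{EderRoune,GVW}. P.~Lairez~\cite{Lairez} gave an axiomatic theory that
covers many non-commutative rings. His axioms require well-ordered signatures
and a torsion-free action of the monomials, so they do not cover the present
setting.

King combines signatures with the \emph{topplings} of D.~Green~\cite{Green}.
His proof, the only one we know in this generality, starts with an induction
on the degree that produces irreducible multiples of given
signatures~\cite[Lemma~12]{King}. It then takes a counterexample of minimal
signature, and uses a second minimisation to control the elements of smaller
signature. Finally, it compares the counterexample with an irreducible
multiple, and refutes each strict inequality between their leading monomials
by a cancellation argument of its own. A vector space basis of $M$ is derived
from the theorem afterwards~\cite[Lemmas~11 and~16]{King}.

We obtain the basis first, which makes both minimisations and the comparison
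unnecessary. Suppose that each signature that does not lead a syzygy belongs
to an irreducible multiple, and choose one multiple for each. They span $M$,
compatibly with signatures, by plain division. Their leading monomials are
distinct \emph{by the definition of irreducibility}. So they form an echelon
basis, and the defining property of a signed standard basis can be read off.
Critical pairs enter only once: a shortest signature that is missed belongs to
a critical pair, as one sees from its last arrow.

The argument with the last arrow is a shortened form of King's induction, and
we give it in full. For the necessity of the criterion, which~\cite{King} only
sketches, we minimise a leading monomial as in~\cite[Section~4]{ArriPerry}.
Viewing Gr\"obner bases as echelon forms goes back to D.~Lazard~\cite{Lazard}
and to R.~Gebauer and H.~M.~M\"oller~\cite{GebauerMoeller}. In the context of
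signatures, this view appears in Y.~Sun's exposition~\cite{Sun} and in the
pivot bases and prebases of~\cite{Lairez}. Our contribution is to reduce
King's theorem to it. The proof quotes no result from these sources.

Section~\ref{sec:orderings} fixes the orderings. Section~\ref{sec:signatures}
states and proves the theorem, and ends with remarks on its formulation. In
Section~\ref{sec:Loewy}, we recover King's description of the Loewy layers.

\section{Monomial orderings for modules over path algebra quotients}
\label{sec:orderings}

Let $\mathcal P$ be the path algebra of a finite quiver over a field $K$. Its
\emph{monomials} are the paths, including a trivial path $1_v$ for each vertex
$v$. The product of two paths is their concatenation if that exists, and zero
otherwise. If $b$, $c$ and $bc$ are paths, then $b$ is a \emph{prefix} of $bc$.

We fix a total ordering of the paths such that $b<b'$ implies $abc<ab'c$, for
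all paths $a,c$ for which both products are non-zero. Whenever a vector space
has an ordered basis of monomials, $\LM(f)$ denotes the greatest monomial
occurring in an element $f\neq0$.

Let $\mathcal A=\mathcal P/I$ for a two-sided ideal $I$. A path is
\emph{standard} if it is not the leading monomial of an element of $I$. As
in~\cite{King}, we work in the situation that the standard paths form a
$K$-basis of $\mathcal A$ and are well-ordered. We identify them with their
images in $\mathcal A$.

\begin{rk}\label{rk:subpath}
  Subpaths of standard paths are standard. For if $b=\LM(z)$ with $z\in I$
  and $abc\neq0$, then $abc=\LM(azc)$.
\end{rk}

\begin{rk}\label{rk:straighten}
  A non-standard path $b$ is congruent modulo $I$ to a linear combination of
  smaller standard paths. Indeed, $b$ minus its expansion in the basis lies in
  $I$. The leading monomial of this difference is non-standard, so it is $b$.
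\end{rk}

We use two free right modules. The module $F=\mathcal A^r$ has generators
$\vv_1,\dots,\vv_r$, and its monomials are the $\vv_jb$ with $b$ a standard
path. The module $E=\mathcal P^m$ has generators $\ee_1,\dots,\ee_m$, and its
monomials are the $\ee_ib$ with $b$ any path. The \emph{degree} of $\ee_ib$ is
the length of $b$, and $\ee_ib$ is \emph{standard} if $b$ is.

\begin{defn}\label{def:small}
  Let $t=\vv_jb$ be a monomial of $F$. A standard path $c$ is a \emph{small
  cofactor} of $t$ if $bc$ is a standard path. It is the \emph{cofactor of a
  minimal toppling} of $t$ if it is not a small cofactor of $t$, but all its
  proper prefixes are.
\end{defn}

By Remark~\ref{rk:subpath}, prefixes of small cofactors are small cofactors.

We fix \emph{compatible} total orderings on the monomials of $E$ and of $F$.
This means that they agree with the ordering of paths in each component, and
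that
\begin{align}
  s<s' &\iff sc<s'c, \label{eq:E}\\
  t<t' &\implies tc=0\ \text{ or }\ \LM(tc)<t'c. \label{eq:F}
\end{align}
In~\eqref{eq:E}, $s,s'$ are monomials of $E$ and $c$ is a path with
$sc\neq0\neq s'c$. In~\eqref{eq:F}, $t,t'$ are monomials of $F$ and $c$ is a
small cofactor of $t'$. Hence $\LM(uc)=\LM(u)c$ for $u\in E$ if
$\LM(u)c\neq0$, and $\LM(fc)=\LM(f)c$ for $f\in F$ if $c$ is a small cofactor
of $\LM(f)$.

The monomials of $F$ are well-ordered, since they form a finite union of
well-ordered sets. The same holds for the \emph{standard} monomials of $E$.

\section{Signatures}
\label{sec:signatures}

Let $M\subseteq F$ be the submodule generated by $\hat g_1,\dots,\hat g_m$,
and let $\ev\colon E\to M$ be the $\mathcal P$-linear map with
$\ev(\ee_i)=\hat g_i$. We write $N$ for the set of monomials of $E$ that are
not leading monomials of elements of $\ker(\ev)$.

\begin{rk}\label{rk:N}
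  The elements of $N$ are standard, because $\ee_iI\subseteq\ker(\ev)$. If $s$
  is a monomial and $c$ a path with $sc\in N$, then $s\in N$, because
  $s=\LM(z)$ implies $sc=\LM(zc)$.
\end{rk}

\subsection{Signed standard bases and critical pairs}

The notions in this subsection are those of~\cite{King}. Only the terms
``small multiple'' and ``attained'' are added as abbreviations.

\begin{defn}
  A \emph{signed element} of $M$ is a pair
  $f=(\poly(f),\sig(f))=(\ev(u),\LM(u))$ with $0\neq u\in E$. We call
  $\sig(f)$ the \emph{signature} and $u$ a \emph{lift} of $f$. We say that $f$
  is \emph{non-zero} if $\poly(f)\neq0$, and then put $\LM(f)=\LM(\poly(f))$.
\end{defn}

Let $g$ be a non-zero signed element, and let $c$ be a small cofactor of
$\LM(g)$ with $\sig(g)c\neq0$. Then $gc=(\poly(g)c,\sig(g)c)$ is a signed
element with leading monomial $\LM(g)c$. We call it a \emph{small multiple} of
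$g$. From now on, $G$ is a set of non-zero signed elements of $M$, and
$\overline G$ is the set of their small multiples.

\begin{defn}
  Let $f$ be a non-zero signed element of $M$.
  \begin{enumerate}
  \item $f$ is \emph{reducible} with respect to $G$ if some $h\in\overline G$
    has $\LM(h)=\LM(f)$ and $\sig(h)<\sig(f)$, and \emph{irreducible}
    otherwise. It is \emph{weakly reducible} if some $h\in\overline G$ has
    $\LM(h)=\LM(f)$ and $\sig(h)\le\sig(f)$. When $G$ consists of all non-zero
    signed elements, we say ``with respect to $M$''.
  \item $G$ is a \emph{signed standard basis} of $M$ if each $f$ that is
    irreducible with respect to $M$ is weakly reducible with respect to $G$.
  \item $G$ is \emph{interreduced} if its elements are irreducible with
    respect to $G$, and none of them shares both leading monomial and
    signature with a small multiple of another one.
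  \end{enumerate}
\end{defn}

Reducibility refers to $G$ unless we say otherwise.

\begin{defn}
  Let $g,g'\in G$, and let $c$ be a standard path with $\sig(g)c\neq0$.
  \begin{enumerate}
  \item $(g,c)$ is a \emph{critical pair of type T} if $c$ is the cofactor of
    a minimal toppling of $\LM(g)$.
  \item $(g,g')$ is a \emph{critical pair of type S} with cofactor $c$ if $c$
    is a small cofactor of $\LM(g)$, $\LM(g')=\LM(g)c$ and
    $\sig(g')<\sig(g)c$.
  \end{enumerate}
  In both cases, $\sig(g)c$ is the \emph{signature} of the pair. The pair is
  \emph{normal} if its signature lies in $N$ and the elements of $G$ occurring
  in it are irreducible.
\end{defn}

\begin{defn}
  A monomial of $E$ is \emph{attained} if it is the signature of an
  irreducible element of $\overline G$. The set $G$ satisfies the \emph{$F_5$
  criterion} if the signature of each normal critical pair is attained.
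\end{defn}

\subsection{Proof of the criterion}

The first lemma is linear algebra and does not involve $G$.

\begin{lem}\label{lem:span}
  For each $\tau\in N$, let $h_\tau$ be any signed element of signature
  $\tau$. If $f$ is a signed element, then $\poly(f)$ is a linear combination
  of the $\poly(h_\tau)$ with $\tau\le\sig(f)$.
\end{lem}
\begin{proof}
  Start with a lift $u$ of $f$, and alternate two steps until $u=0$. First,
  rewrite $u$ in standard monomials by Remark~\ref{rk:straighten}. This keeps
  $\ev(u)$ and does not raise $\LM(u)$. Second, cancel the leading monomial
  $s$ of $u$, using a lift of $h_s$ if $s\in N$ and an element of $\ker(\ev)$
  otherwise. The successive monomials $s$ are standard, at most $\sig(f)$, and
  strictly decreasing. So the process stops, and applying $\ev$ gives the
  claim.
\end{proof}

The second lemma involves nothing but monomials.

\begin{lem}\label{lem:arrow}
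  Let $G$ be interreduced, and let each monomial of degree zero in $N$ be the
  signature of an element of $G$. If $\tau$ has least degree among the
  elements of $N$ that are not attained, then $\tau$ is the signature of a
  critical pair.
\end{lem}
\begin{proof}
  By Remarks~\ref{rk:subpath} and~\ref{rk:N}, all subpaths of the path of
  $\tau$ are standard. If $\tau=\ee_i1_v$, take $g\in G$ with $\sig(g)=\tau$.
  Then $1_v$ is not a small cofactor of $\LM(g)$, or else $g1_v$ would attain
  $\tau$. So $(g,1_v)$ is of type T.

  Otherwise $\tau=\tau'x$ for an arrow $x$. Then $\tau'\in N$, so $\tau'$ is
  attained by some irreducible $gc\in\overline G$. If $cx$ is not a small
  cofactor of $\LM(g)$, then $(g,cx)$ is of type T. If it is, then
  $gcx\in\overline G$ has signature $\tau$ and must be reducible. Thus some
  $g'd\in\overline G$ satisfies
  $$
  \LM(g')d=\LM(g)cx\qquad\text{and}\qquad \sig(g')d<\sig(g)cx.
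  $$
  If $d$ were non-trivial, it would end in $x$, and cancelling $x$ in both
  relations, by~\eqref{eq:E}, would show that $gc$ is reducible. So $d$ is
  trivial, and $(g,g')$ is of type S with cofactor $cx$.
\end{proof}

King's theorem is the equivalence of (a) and (b) below.

\begin{thm}\label{thm:main}
  Let $G$ be a finite interreduced set of non-zero signed elements of $M$,
  such that each monomial of degree zero in $N$ is the signature of an element
  of $G$. The following are equivalent.
  \begin{enumerate}
  \item[(a)] $G$ is a signed standard basis of $M$.
  \item[(b)] $G$ satisfies the $F_5$ criterion.
  \item[(c)] Every element of $N$ is attained.
  \end{enumerate}
\end{thm}
\begin{proof}
  (b)$\Leftrightarrow$(c). Since $G$ is interreduced, a critical pair is
  normal exactly if its signature lies in $N$. So (c) implies (b), and (b)
  implies (c) by Lemma~\ref{lem:arrow}.

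  (c)$\Rightarrow$(a). For each $\tau\in N$, choose an irreducible
  $h_\tau\in\overline G$ of signature $\tau$. Their leading monomials are
  pairwise distinct, since of two with the same leading monomial, the one of
  greater signature would be reducible. Hence no leading terms cancel in a
  linear combination of the $\poly(h_\tau)$. By Lemma~\ref{lem:span}, every
  non-zero signed element $f$ therefore has $\LM(f)=\LM(h_\tau)$ for some
  $\tau\le\sig(f)$. That is, $f$ is weakly reducible.

  (a)$\Rightarrow$(c). Let $\tau\in N$. Signed elements of signature $\tau$
  exist, and all are non-zero. Choose one, $f$, with least leading monomial.
  It is irreducible with respect to $M$, since cancelling its leading term by
  an element of smaller signature would lower $\LM(f)$ and keep $\tau$. By
  (a), some $h\in\overline G$ has $\LM(h)=\LM(f)$ and $\sig(h)\le\tau$. As $f$
  is irreducible, $\sig(h)=\tau$, and so $h$ is irreducible as well.
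\end{proof}

\subsection{Remarks on the formulation}

The proof does not use that $G$ is finite, and the equivalence of (a) and (c)
uses none of the hypotheses on $G$.

In~\cite{King}, the hypothesis in degree zero is stated for the $\ee_i$. If
the quiver has several vertices, then $\ee_i=\sum_v\ee_i1_v$ is not a
monomial, so we state it for the $\ee_i1_v$. Likewise, we disregard products
$\sig(g)c=0$, since they are not signatures. Neither point arises for a quiver
with one vertex.

Definition~\ref{def:small} describes small cofactors as they are used
in~\cite{King}, from the proof of Lemma~1 onwards. The wording of the
definition there asks only that $bc\neq0$ in $\mathcal A$ and that $b$ be a
prefix of $\LM(bc)$. With this weaker condition the theorem would be false.
Take $F=\mathcal A=K\langle x,y\rangle/(xy-x)$, the degree-lexicographic
ordering with $x>y$, $\hat g_1=x+y$ and $G=\{(x+y,\ee_1)\}$. Every standard
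path would be a small cofactor of $x$. The only critical signatures would be
the $\ee_1y^k$ with $k\ge1$, and these would be attained by
$(x+y)y^k=x+y^{k+1}$. Yet $(x+y^2,\ee_1y)$ is irreducible with respect to $M$
and not weakly reducible with respect to $G$.

\section{Loewy layers over basic algebras}
\label{sec:Loewy}

Let $J\subset\mathcal P$ be the ideal generated by the arrows, and assume
$J^n\subseteq I\subseteq J^2$ for some $n$. The radical series of $M$ is then
given by $\Rad^d(M)=MJ^d$. Assume further that $E$ has a \emph{negative degree
ordering}, which means that monomials of greater degree are smaller. The
echelon basis from the proof of Theorem~\ref{thm:main} now
gives~\cite[Theorem~4]{King}.

\begin{cor}
  Let $G$ be an interreduced signed standard basis of $M$, and let $d\ge1$.
  The classes of the $\poly(h)$, where $h$ runs over the irreducible elements
  of $\overline G$ with signature of degree $d-1$, form a $K$-basis of the
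  Loewy layer $\Rad^{d-1}(M)/\Rad^d(M)$.
\end{cor}
\begin{proof}
  Condition (c) holds, so we can choose $h_\tau$ for $\tau\in N$ as in the
  proof of Theorem~\ref{thm:main}. For $k\ge0$, the non-zero elements of
  $MJ^k=\ev(EJ^k)$ are those that have a signature of degree at least $k$. By
  Lemma~\ref{lem:span}, the $\poly(h_\tau)$ with $\deg(\tau)\ge k$ span
  $MJ^k$. They are independent, as their leading monomials are distinct.

  It remains to see that each irreducible $gc\in\overline G$ is one of the
  $h_\tau$. We have $\LM(gc)=\LM(h_\tau)$ for some $\tau\le\sig(gc)$, and
  irreducibility forces $\tau=\sig(gc)$. Write $h_\tau=g'c'$. One of $c,c'$
  ends with the other, say $c'=bc$. Cancelling $c$ gives $\LM(g')b=\LM(g)$ and
  $\sig(g')b=\sig(g)$. Since $G$ is interreduced, $g=g'$. Thus $b$ is trivial
  and $gc=h_\tau$.
\end{proof}

\end{document}
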